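\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Nk}{\mathcal N_\delta}
\newcommand{\Cy}{\mathcal C}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}
\title[Stress concentration for closely located insulators]{Stress concentration for closely located insulators in nonlinear anisotropic media, and its suppression by a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gradient blow-up, Finsler $p$-Laplacian, insulated conductivity problem, Hall effect}
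\subjclass{Primary: 35J25, 35B44; Secondary: 35J62, 35J92, 78A48.}

\begin{abstract}
We study the field between two nearly touching insulators in $\R^N$, $N\geq3$, for an arbitrary homogeneous elliptic law of $p$-Laplace type, $1<p<\infty$. The law may be anisotropic and need not come from an energy. We show that the optimal exponent is that of a weighted equation in $N-1$ variables. For $N=3$ we prove that the leading profiles of this equation form a two-dimensional cone and that a self-similar profile attains the exponent. For a power-law conductor in a magnetic field we compute the exponent and find that the blow-up can disappear. Between two balls in an Ohmic medium, the threshold for the normal component of the Hall parameter is $2\sqrt2$.
\end{abstract}
\maketitle

\section{Introduction}
The thin layer between two inclusions of a composite is a natural place for damage to start. One therefore wants to know how large the field in this layer can be as the distance $\delta$ between the inclusions tends to zero.

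The question goes back to Babu\v ska et al.\ \cite{BASL}. For linear media with finite contrast the field stays bounded \cite{LV,LN}. For perfect conductors it may blow up, and the rates are known for the Laplacian \cite{BLY1} and for the $p$-Laplacian with $p>N$ \cite{GN}. Ciraolo and Sciammetta \cite{CS} obtained them for the Finsler $p$-Laplacian with $1<p\le N$. In their result the rate depends only on $N$ and $p$, and the anisotropy affects only a constant.

Here we consider the opposite extreme, where the inclusions $D^1_\delta,D^2_\delta\subset\Omega\subset\R^N$ are insulators:
\begin{equation}\label{pb}
\begin{cases}
\dv\A(\nabla u)=0&\text{in }\Omega\setminus\overline{D^1_\delta\cup D^2_\delta},\\
\A(\nabla u)\cdot\nu=0&\text{on }\partial D^1_\delta\cup\partial D^2_\delta,\\
u=\varphi&\text{on }\partial\Omega .
\end{cases}
\end{equation}
For $\A(\xi)=\xi$, the bound $\delta^{-1/2}$ of \cite{BLY2} was improved for $N\ge3$ in \cite{Yun,LY,We}. Dong, Li and Yang \cite{DLY1,DLY2} then found the optimal rate $\delta^{(\alpha-1)/2}$, where $\alpha\in(0,1)$ comes from a self-adjoint eigenvalue problem on the sphere. For two balls in $\R^3$ one has $\alpha=\sqrt2-1$. The $p$-Laplacian was treated by Dong, Yang and Zhu \cite{DYZ}, with essentially sharp results for $N=2$. The survey \cite[Section 3.2]{DY} describes the nonlinear problem for $N\ge3$ as not fully understood, since the linear argument does not seem to carry over.

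This paper has two aims. The first is to identify the exponent for every homogeneous law, including the anisotropic ones of \cite{CS}. The second is to decide whether strictly convex insulators must produce a blow-up at all. We show that they need not.

Let $1<p<\infty$ and $N\geq 3$. We assume that $\A:\R^N\to\R^N$ is continuous, is smooth outside the origin, and satisfies
\begin{equation}\label{law}
\A(t\xi)=|t|^{p-2}t\,\A(\xi),\qquad D\A(\xi)\eta\cdot\eta>0\qquad(t\neq0,\ \xi,\eta\ne0).
\end{equation}
The Finsler $p$-Laplacian corresponds to $\A=H^{p-1}\nabla_\xi H$, with $H$ a smooth uniformly convex norm. We do not require $D\A$ to be symmetric.

We write $x=(x',x_N)$ and describe the \emph{neck} of width $r$ as
$$
\Nk(r)=\{x:\ |x'|<r,\ -h_2(x')<x_N<\delta+h_1(x')\},
$$
where $h_i\in C^2$, $h_i(0)=0$, $\nabla h_i(0)=0$, and
$$
h_1(x')+h_2(x')=Q(x')+o(|x'|^2)
$$
for a positive definite quadratic form $Q$. We fix a small $r_0>0$ and take $0<\delta\le r_0^2$. By a \emph{solution} in a part of the neck we mean a bounded weak solution of the first two conditions in \eqref{pb} there. Our estimates are local. They apply to \eqref{pb} because $\osc u\le\osc\varphi$.

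For $\xi'\in\R^{N-1}$ there is exactly one number $\tau(\xi')$ with $\A_N(\xi',\tau(\xi'))=0$. We define the \emph{reduced law} $\B$ by $\A(\xi',\tau(\xi'))=(\B(\xi'),0)$, and we consider
\begin{equation}\label{red}
\dv\big(Q(y)\,\B(\nabla v)\big)=0,\qquad y\in\R^{N-1}.
\end{equation}
Let $\Lambda(r)$ be the supremum of $\osc_{B_r}v$ over the solutions of \eqref{red} in $B_1$ with $\osc_{B_1}v\le1$. By scaling, $\Lambda(rs)\le\Lambda(r)\Lambda(s)$, so we can set
\begin{equation}\label{alpha}
\alpha=\lim_{r\to0}\frac{\log\Lambda(r)}{\log r}=\sup_{0<r<1}\frac{\log\Lambda(r)}{\log r}\in(0,\infty].
\end{equation}

\begin{theorem}\label{T1}
Let $N\ge3$ and $0<\beta<\alpha$. There is $C$, independent of $\delta$, such that every solution in $\Nk(R)$ satisfies
\begin{equation}\label{osc}
\osc_{\Nk(r)}u\le C\Big(\frac rR\Big)^\beta\osc_{\Nk(R)}u,\qquad\sqrt\delta\le r\le R\le r_0,
\end{equation}
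and every solution in $\Nk(r_0)$ satisfies
\begin{equation}\label{grad}
|\nabla u(x)|\le C\,(\delta+|x'|^2)^{\frac{\beta-1}2}\osc_{\Nk(r_0)}u,\qquad x\in\Nk(r_0/2).
\end{equation}
Estimate \eqref{osc} is false for every $\beta>\alpha$.
\end{theorem}

For $N=3$ we can describe $\alpha$ completely. We call \emph{profile} a solution $W$ of \eqref{red} in $\R^2$, with $W(0)=0$, whose gradient does not vanish in $\R^2\setminus\{0\}$, has degree zero on circles about the origin, and satisfies
\begin{equation}\label{harn}
\max_{r\le|y|\le4r}|\nabla W|\le C\min_{r\le|y|\le4r}|\nabla W|
\end{equation}
for some $C$ and all $r>0$. Profiles play the role that linear functions have when there is no weight.

\begin{theorem}\label{T2}
Let $N=3$. For all $y,\zeta\in\R^2\setminus\{0\}$ there is exactly one profile with $\nabla W(y)=\zeta$. Moreover, one of the following holds.
\begin{itemize}
\item[(a)] Some profile is homogeneous. Then $\alpha$ is the least degree of a homogeneous profile. We denote the largest degree by $\bar\alpha$.
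\item[(b)] No profile is homogeneous. Then there is $\lambda>1$ such that $W(\lambda y)=\lambda^\alpha W(y)$ for every profile. We set $\bar\alpha=\alpha$.
\end{itemize}
Finally, there are $r_1,K>0$ and a smooth function $\varphi(x')$ such that the solution $u_\delta$ in $\Nk(r_1)$ with $u_\delta=\varphi$ on $\{|x'|=r_1\}$ satisfies
\begin{equation}\label{lower}
\|\nabla u_\delta\|_{L^\infty(\Nk(K\sqrt\delta))}\ge c_\beta\,\delta^{\frac{\beta-1}2},\qquad c_\beta>0,
\end{equation}
for every $\beta>\bar\alpha$ and all small $\delta$.
\end{theorem}

In case (a), $\alpha$ is an eigenvalue of a periodic ordinary differential equation. Case (b) occurs for an isotropic power-law conductor in a magnetic field. There the current $J=\A(\nabla u)$ is determined by
\begin{equation}\label{hall}
\nabla u=|J|^{q-2}(J+b\times J),\qquad q=\frac p{p-1},
\end{equation}
where the Hall vector $b\in\R^3$ is constant. Condition \eqref{law} holds when $|p-2|\,|b|<2\sqrt{p-1}$, hence for every $b$ in the Ohmic case $p=2$.

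\begin{theorem}\label{T3}
Let $N=3$, let $\A$ be given by \eqref{hall} with $|p-2|\,|b|<2\sqrt{p-1}$, and set $g=|b_3|$.

\emph{(i)} Let $Q$ be a multiple of $|x'|^2$, as it is for two balls. Then $\bar\alpha=\alpha$, so that the solutions in Theorem \ref{T2} satisfy
$$
\|\nabla u_\delta\|_{L^\infty(\Nk(K\sqrt\delta))}=\delta^{\frac{\alpha-1}2+o(1)}\qquad\text{as }\delta\to0^+ .
$$
The exponent is the first entry of the only pair $(\alpha,\omega)\in(0,\infty)\times\R$ for which
$$
E(t)=(p-1)\alpha(1+t^2)+(4-p)\big(1-g\omega+(g+\omega)t\big)
$$
is positive on $\R$ and
\begin{equation}\label{eqalpha}
\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{1-(p-2)gt+(p-1)t^2}{E(t)}\,\frac{dt}{1-it}=\frac1{1-i\omega}.
\end{equation}
In particular,
\begin{equation}\label{explicit}
\alpha=\sqrt{1+\sqrt{1+g^2}}-1\quad\text{if }p=2,\qquad\alpha=\frac{4+g^2}6\quad\text{if }p=4 .
\end{equation}

\emph{(ii)} If $p=2$ and $Q$ is arbitrary, then $\alpha\to\infty$ as $g\to\infty$.
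\end{theorem}

Thus, between two balls in an Ohmic medium, the field can blow up if $g<2\sqrt2$. If $g>2\sqrt2$, it is bounded in the neck for all boundary data, and it tends to zero at the narrowest point. For $p=4$ the threshold is $\sqrt2$, which lies in the admissible range $g<\sqrt3$. By (ii), a strong enough magnetic field that is not tangent to the inclusions removes the blow-up at any nondegenerate contact in an Ohmic medium.

We point out what is not proved. We do not treat the endpoint $\beta=\alpha$, and hence not the threshold values of $g$. The datum in \eqref{lower} is prescribed on the side of the neck. When $\alpha<\bar\alpha$, or when $N\ge4$, the exponent $\alpha$ is shown to be optimal only in the sense of Theorem \ref{T1}.

The proof of Theorem \ref{T1} combines the reflection and Harnack argument of \cite{BLY2,LY,DYZ} with a compactness iteration in the manner of \cite{AL}. The main difficulty is Theorem \ref{T2}, because \eqref{red} admits no eigenfunction expansion. We replace the expansion by the index of the difference of two gradients. Index arguments for planar equations are classical (see \cite{AM}), and families of solutions determined by one value of the gradient appear for nonlinear Beltrami equations in \cite{ACFJ}. The phase-plane integration behind \eqref{eqalpha} adapts the one used for quasiradial $p$-harmonic functions \cite{Ar}.

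Section \ref{S2} collects preliminary facts. In Section \ref{S3} we prove the topological principles for \eqref{red} and construct the profiles. Section \ref{S4} contains the estimates in the neck and the proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S5}.

\section{Preliminaries}\label{S2}
\subsection{About the constitutive law}
From \eqref{law} we have $|\A(\xi)|\le C|\xi|^{p-1}$ and
$$
(\A(\xi)-\A(\eta))\cdot(\xi-\eta)\ge c\,(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2 .
$$
The function $\A_N(\xi',\cdot)$ is therefore strictly increasing and onto. So $\tau$ is well defined, odd and $1$-homogeneous, and it is smooth for $\xi'\neq0$. With $\xi=(\xi',\tau(\xi'))$ and $\eta=(\eta',\nabla\tau(\xi')\cdot\eta')$ we have
$$
D\B(\xi')\eta'\cdot\eta'=D\A(\xi)\eta\cdot\eta .
$$
Hence $\B$ satisfies \eqref{law} in $\R^{N-1}$.

Consider now the right-hand side of \eqref{hall} at a unit vector $J$. Writing $\eta=sJ+\eta^\perp$ with $\eta^\perp\perp J$, the quadratic form of its Jacobian is
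$$
(q-1)s^2+(q-2)s\,(b\times J)\cdot\eta^\perp+|\eta^\perp|^2 .
$$
It is positive definite when $(q-2)^2|b|^2<4(q-1)$, which is the condition in Theorem \ref{T3}. The map is then invertible, and its inverse $\A$ satisfies \eqref{law}.

If $J_3=0$, then \eqref{hall} gives $\xi'=|J'|^{q-2}(1+ib_3)J'$ in complex notation. Up to a positive factor and a reflection of the plane, we obtain
\begin{equation}\label{Bhall}
\B(\xi')=(1+ig)\,|\xi'|^{p-2}\xi' .
\end{equation}

\subsection{Existence and regularity}
By monotonicity, the problem in the neck with prescribed values on the side has a unique solution, and this solution obeys the maximum principle.

The weight $Q$ is comparable to $|y|^2$, so it is $p$-admissible in the sense of \cite{HKM}. Solutions of \eqref{red} are understood in $H^{1,p}_{\rm loc}(Q\,dy)$. The following facts are in \cite[Chapters 3 and 6]{HKM}: the Dirichlet problem is uniquely solvable, the comparison principle holds, locally uniform limits of solutions are solutions, and solutions satisfy an interior H\"older estimate. The last fact gives $\alpha>0$.

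Away from the origin, solutions satisfy interior $C^{1,\gamma}$ estimates \cite{To}. In particular,
\begin{equation}\label{int}
|\nabla v(y)|\le C|y|^{-1}\osc_{B_{3|y|/2}}v .
\end{equation}
Near a point $y\neq0$ with $\nabla v(y)\ne0$, Schauder theory shows that $v$ is smooth and that solutions converging uniformly to $v$ converge in $C^2$.

We shall also use a consequence of the Bers--Nirenberg representation \cite{BN}.

\smallskip
\noindent(BN) \emph{Let $f\in C^1\cap W^{2,2}_{\rm loc}$ solve a uniformly elliptic equation $a_{ij}f_{ij}+c_if_i=0$ with bounded measurable coefficients in a planar domain. Near each zero of $\nabla f$, either $\nabla f$ vanishes identically, or the zero is isolated and has negative index.}

\section{Topological principles}\label{S3}
In this section $N=3$, and ``solution'' means solution of \eqref{red}.

We begin with a regularization. Let $\B_\varepsilon$ be the convolution of $\B$ with an even mollifier at scale $\varepsilon$. Then $\B_\varepsilon(0)=0$, and $D\B_\varepsilon(\xi)/(\varepsilon+|\xi|)^{p-2}$ is bounded and uniformly elliptic. The solutions of
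\begin{equation}\label{reg}
\dv\big((Q+\varepsilon)\B_\varepsilon(\nabla v_\varepsilon)\big)=0
\end{equation}
are smooth. They satisfy equations $a_{ij}\partial_{ij}v_\varepsilon+c_i\partial_iv_\varepsilon=0$ with $|c|\le C/|y|$ and with ellipticity constants independent of $\varepsilon$. Consequently (see \cite[Section 12.2]{GT})
\begin{equation}\label{qc}
|D^2v_\varepsilon|^2\le-K_0\det D^2v_\varepsilon+K_0|y|^{-2}|\nabla v_\varepsilon|^2 .
\end{equation}

Suppose that $v_\varepsilon$ has fixed $C^1$ values on $\partial B_r$. Then $v_\varepsilon$ and $\int(Q+\varepsilon)|\nabla v_\varepsilon|^p$ are bounded. By \cite{To} and \eqref{qc}, $v_\varepsilon$ is also locally bounded in $C^{1,\gamma}\cap W^{2,2}$ in $B_r\setminus\{0\}$. The fluxes in \eqref{reg} are equi-integrable by H\"older's inequality, so every limit solves \eqref{red} in all of $B_r$. By uniqueness, $v_\varepsilon$ converges to the solution $v$ with the same boundary values. The convergence holds in $C^1_{\rm loc}(B_r\setminus\{0\})$, and in $C^2$ near the points where $\nabla v\ne0$. It also follows that every solution is in $W^{2,2}_{\rm loc}$ outside the origin.

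\begin{lemma}\label{index}
Let $v,w$ be solutions in $B_R$ such that $f=v-w$ is not constant. Assume that either $w=0$, or $\nabla w\ne0$ in $B_R\setminus\{0\}$.
\begin{itemize}
\item[(i)] The zeros of $\nabla f$ in $B_R\setminus\{0\}$ are isolated and have negative index.
\item[(ii)] If $r<R$ and $\nabla f$ is nonzero and has degree zero on $\partial B_r$, then $\nabla f\ne0$ in $B_r\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $w=0$, then $v$ satisfies an equation as in (BN) locally outside the origin. Indeed, this is clear where $\nabla v\ne0$, and $D^2v=0$ almost everywhere on the remaining set. In the other case, $v$ and $w$ are smooth near each zero of $\nabla f$, and we subtract their equations. In both cases (BN) shows that the set of non-isolated zeros is open. It is also closed in the connected set $B_R\setminus\{0\}$, so it is empty. This proves (i).

For (ii), regularize $v$ and $w$ in a disc slightly larger than $B_r$. The function $f_\varepsilon=v_\varepsilon-w_\varepsilon$ solves a linear elliptic equation with smooth coefficients in the whole disc, origin included. For small $\varepsilon$ its gradient has degree zero on $\partial B_r$, so by (BN) it has no zero in $B_r$. By (i), a zero of $\nabla f$ in $B_r\setminus\{0\}$ would persist under the approximation.
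\end{proof}

\begin{lemma}\label{doubling}
Let $v$ be a solution in $B_1$. Assume that, on $\partial B_{1/2}$, the field $\nabla v$ is nonzero, has degree zero and satisfies $|D^2v|\le M|\nabla v|$. Then $v$ satisfies \eqref{harn} for $0<r\le1/16$, with a constant depending only on $M$, $\B$ and $Q$.
\end{lemma}

\begin{proof}
Regularize $v$ in $B_{3/4}$. As in the previous proof, $\nabla v_\varepsilon\ne0$ in $\overline B_{1/2}$ for small $\varepsilon$. Hence $F=\log(\partial_1v_\varepsilon-i\partial_2v_\varepsilon)$ is smooth and single-valued there. In the coordinates $(s,\theta)$, where $s=\log|y|$, inequality \eqref{qc} reads
\begin{equation}\label{qcF}
|DF|^2\le K_0\det DF+K_0 .
\end{equation}

We use a standard argument of Saint-Venant type. Fix $s_0<\log\frac12$, and let $e(t)$ be the integral of $|DF|^2$ over $\{|s-s_0|<t,\ s<\log\frac12\}$. The integral of $\det DF$ over this set is a sum of two terms $\pm\oint\re F\,d\im F$. By Wirtinger's inequality, each is at most $\oint|\partial_\theta F|^2d\theta$. On $\partial B_{1/2}$ this quantity is bounded in terms of $M$. Thus
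$$
e(t)\le K_0e'(t)+C(1+t)\qquad\text{for a.e. }t>0 .
$$
The function $e$ is bounded, because $F$ has finite Dirichlet integral in $B_{1/2}$. We multiply by $\exp(-t/K_0)$ and integrate over $(t,\infty)$. This gives $e(t)\le C(1+t)$, with $C$ independent of $s_0$ and $\varepsilon$.

Applying \eqref{qcF} and Wirtinger's inequality on small discs gives the usual Morrey decay of the Dirichlet integral \cite[Section 12.1]{GT}. Hence the oscillation of $F$ on $\{r\le|y|\le4r\}$ is at most $C$ for $r\le1/16$. Since $\re F=\log|\nabla v_\varepsilon|$, we conclude by letting $\varepsilon\to0$.
\end{proof}

We record a consequence. Let $v_k$ satisfy the assumptions of Lemma \ref{doubling} with the same $M$, and let $r_k\to0$. By \eqref{harn}, the maximum principle and the interior estimates, a subsequence of
\begin{equation}\label{blow}
\frac{v_k(r_ky)-v_k(0)}{r_k|\nabla v_k(r_ke_1)|}
\end{equation}
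converges to a profile, locally uniformly in $\R^2$ and in $C^1_{\rm loc}(\R^2\setminus\{0\})$. The same compactness holds for profiles with $|\nabla W(e_1)|=1$ and a common constant in \eqref{harn}.

\begin{proposition}\label{profiles}
For all $y_0,\zeta\ne0$ there is exactly one profile with $\nabla W(y_0)=\zeta$. All profiles satisfy \eqref{harn} with the same constant. The set $\Sigma$ of profiles with $|\nabla W(e_1)|=1$ is homeomorphic to a circle.
\end{proposition}

\begin{proof}
\emph{Existence.} For $|\xi|=1$, let $v^\xi$ be the solution in $B_1$ with boundary values $\xi\cdot y$. Its regularization $v^\xi_\varepsilon$ is smooth up to the boundary. On $\partial B_1$, the vector $\nabla v^\xi_\varepsilon$ is never a nonpositive multiple of $\xi$. At $\pm\xi$ this follows from Hopf's lemma, and elsewhere from the tangential derivative. So $\nabla v^\xi_\varepsilon$ has degree zero on $\partial B_1$, and by (BN) it has no zeros. By Lemma \ref{index}(i), $\nabla v^\xi$ has no zeros in $B_1\setminus\{0\}$, and it has degree zero on circles.

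By comparison and regularity, $\xi\mapsto v^\xi$ is continuous into $C^2_{\rm loc}(B_1\setminus\{0\})$. Hence Lemma \ref{doubling} applies with one $M$ for all $\xi$. For small $r$, the map
$$
\xi\mapsto\frac{\nabla v^\xi(ry_0)}{|\nabla v^\xi(ry_0)|}
$$
of the circle is continuous and odd, and therefore onto. We take $r_k\to0$, choose $\xi_k$ with image $\zeta/|\zeta|$, and pass to the limit in \eqref{blow}. A positive multiple of the limit is the required profile.

\emph{Uniqueness.} Let $V,W$ be profiles with $\nabla V(y_0)=\nabla W(y_0)$, and suppose that $V\ne W$. Then $V-tW$ is nonconstant for every $t>0$. For $R>|y_0|$, let $I_R$ be the convex hull of the compact set
$$
\{t>0:\ \nabla V=t\nabla W\text{ at some point of }\partial B_R\}.
$$
A positive $t\notin I_R$ can be moved to $0$ or to $\infty$ without meeting $I_R$. Since $\nabla V$ and $-\nabla W$ have degree zero, so does $\nabla V-t\nabla W$ on $\partial B_R$. By Lemma \ref{index}(ii), this field has no zero in $B_R\setminus\{0\}$.

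It follows that $I_R$ increases with $R$. It also contains a neighbourhood of $1$, because the zero at $y_0$ has nonzero index and persists when $t$ varies. By \eqref{harn}, the ratio of the endpoints of $I_R$ is bounded. Hence, as $R\to\infty$, the endpoints converge to numbers $0<t_-<t_+<\infty$.

In particular, $|\nabla V|$ and $|\nabla W|$ are comparable near infinity. Take $R_k\to\infty$, and divide both $V(R_ky)$ and $W(R_ky)$ by $R_k|\nabla W(R_ke_1)|$. Along a subsequence we obtain profiles $V_\infty$ and $W_\infty$. Each of the two fields $\nabla V_\infty-t_\pm\nabla W_\infty$ has a zero on every circle about the origin. Lemma \ref{index}(i) then gives
$$
t_-W_\infty=V_\infty=t_+W_\infty,
$$
which is impossible.

Every profile thus comes from the construction above, so the constant in \eqref{harn} is uniform and $\Sigma$ is compact. The map $W\mapsto\nabla W(e_1)$ is a continuous bijection from $\Sigma$ to the unit circle, hence a homeomorphism.
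\end{proof}

\begin{proposition}\label{dyn}
One of the alternatives \emph{(a)}, \emph{(b)} of Theorem \ref{T2} holds. Moreover, for $\varepsilon>0$, $W\in\Sigma$ and $r\le1$,
\begin{equation}\label{two}
C_\varepsilon^{-1}r^{\bar\alpha+\varepsilon}\le\osc_{B_r}W\le C_\varepsilon r^{\alpha-\varepsilon}.
\end{equation}
\end{proposition}

\begin{proof}
Set $c(t,W)=e^{-t}|\nabla W(e^{-t}e_1)|$. By \eqref{harn}, \eqref{int} and the maximum principle, $c(t,W)$ is comparable to the oscillation of $W$ in $B_{e^{-t}}$.

We first show that profiles control all solutions. Let $v$ be a solution in $B_1$ with $\osc v\le1$, and let $|y|=e^{-t}<1/2$. Write $\nabla v(y)=s\nabla W(y)$ with $W\in\Sigma$ and $s\ge0$. If we had $s|\nabla W|>|\nabla v|$ on $\partial B_{1/2}$, then $\nabla(v-sW)$ would have degree zero there, against Lemma \ref{index}(ii). Thus $s\le C$. Integrating along the circle through $y$ and using the maximum principle, we obtain the second inequality in
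\begin{equation}\label{comp}
C^{-1}\max_\Sigma c(t,\cdot)\le\Lambda(e^{-t})\le C\max_\Sigma c(t,\cdot).
\end{equation}
The first holds because profiles are solutions.

The formula $T_tW=W(e^{-t}\,\cdot)/c(t,W)$ defines a continuous flow on the circle $\Sigma$, and
$$
c(t+t',W)=c(t,W)\,c(t',T_tW).
$$
Its fixed points are the homogeneous profiles. If there are none, $\Sigma$ is a single periodic orbit, of period $T$ say. Then $W(e^{-T}y)=c\,W(y)$ with the same $c$ for all profiles, and \eqref{comp} gives $c=e^{-\alpha T}$. This proves (b), and \eqref{two} in that case.

Otherwise the fixed points form a nonempty compact set $Z$, on which $-\log c(1,\cdot)$ is the degree of homogeneity. The flow is monotone on each arc of $\Sigma\setminus Z$. Hence every orbit spends a uniformly bounded time outside a given neighbourhood of $Z$. Summing $\log c(1,\cdot)$ along orbits gives \eqref{two}, with the least degree in place of $\alpha$. By \eqref{comp}, the least degree equals $\alpha$.
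\end{proof}

\begin{remark}
Case (a) occurs whenever $Q$ and $\B$ are symmetric under a common reflection. Indeed, let $e$ be a unit vector on its axis. By uniqueness, the profile with $\nabla W(e)=e$ is symmetric. Its dilates then have gradient at $e$ parallel to $e$, so they are multiples of $W$.
\end{remark}

\section{Bounds for the gradient in the neck}\label{S4}
We return to $N\ge3$. We set
$$
h=\delta+h_1+h_2,\qquad\rho(z)=(\delta+|z|^2)^{1/2},
$$
and denote by $\Cy(z,r)$ the part of the neck where $|x'-z|<r$. Since $r_0$ is small, $h$ is comparable to $\rho^2$, $|\nabla h_i|\le C\rho$, and $\rho\le1/4$.

\begin{lemma}\label{holder}
There are $C,\gamma>0$, independent of $\delta$, such that \eqref{osc} holds with $\beta=\gamma$, and solutions in $\Cy(z,R)$ satisfy
$$
\osc_{\Cy(z,r)}u\le C\Big(\frac rR\Big)^\gamma\osc_{\Cy(z,R)}u,\qquad\rho(z)^2\le r\le R\le\rho(z)/4 .
$$
\end{lemma}

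\begin{proof}
We follow \cite{BLY2,LY,DYZ}. The map $x\mapsto(x',\rho(z)^2(x_N+h_2)/h)$ is uniformly bi-Lipschitz on $\Cy(z,\rho(z)/4)$ and flattens its two faces. After repeated even reflections, $u$ solves an equation with the standard $p$-growth and coercivity bounds in an infinite cylinder. The H\"older estimate \cite[Chapter 6]{HKM} gives the second assertion, and the Harnack inequality holds as well.

Let $r\ge\sqrt\delta$. Since $N\ge3$, the set $\{|x'|=r\}$ is covered by a connected chain of boundedly many such cylinders, all contained in $\Nk(2r)$. We apply the Harnack inequality along this chain to $\sup_{\Nk(2r)}u-u$. With the maximum principle, this gives
$$
\sup_{\Nk(2r)}u-\inf_{\Nk(r)}u\le C\Big(\sup_{\Nk(2r)}u-\sup_{\Nk(r)}u\Big).
$$
Hence $\osc_{\Nk(r)}u\le(1-1/C)\osc_{\Nk(2r)}u$, and we iterate.
\end{proof}

\begin{lemma}\label{limit}
Let $u_k$ be uniformly bounded solutions in $\Cy(z_k,r_k)$, with distances $\delta_k$, and let $\rho_k=(\delta_k+|z_k|^2)^{1/2}$. Assume one of the following:
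\begin{itemize}
\item[(i)] $z_k=0$, $r_k\to0$ and $\delta_k/r_k^2\to0$; in this case set $m=Q$;
\item[(ii)] $r_k/\rho_k\to0$ and $\rho_k^2/r_k\to0$; in this case set $m=1$.
\end{itemize}
Then there is a solution $v$ of $\dv(m\B(\nabla v))=0$ in $B_1$ such that, along a subsequence and for every $s<1$,
$$
\sup_{x\in\Cy(z_k,sr_k)}\Big|u_k(x)-v\Big(\frac{x'-z_k}{r_k}\Big)\Big|\to0 .
$$
If, in case \emph{(i)}, $u_k=\phi(x'/r_k)$ on $\{|x'|=r_k\}$ with $\phi\in C^1(\overline B_1)$, then $v=\phi$ on $\partial B_1$.
\end{lemma}

\begin{proof}
After a translation and a dilation by $1/r_k$, the domain becomes
$$
\{(y,\ l_k(y)+t\varepsilon_km_k(y)):\ y\in B_1,\ 0<t<1\},
$$
where $\varepsilon_k\to0$, $\nabla l_k\to0$ uniformly, $m_k\to m$ in $C^1$, and $m\le Cm_k$. Let $U_k$, $E_k$ and $J_k=\A(E_k)$ be the rescaled solution, its gradient and its current, regarded as functions of $(y,t)$. The volume element is $\varepsilon_km_k\,dy\,dt$, and
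$$
\nabla_yU_k=E_k'+(\nabla l_k+t\varepsilon_k\nabla m_k)E_{k,N}.
$$

Caccioppoli's inequality bounds $\int m_k|E_k|^p$ on $B_s\times(0,1)$ for $s<1$. By Lemma \ref{holder}, a subsequence of $U_k$ converges uniformly on these sets to a continuous function $v(y)$. The averages of $U_k$ in $t$ are bounded in $H^{1,p}(B_s;m\,dy)$, so $v$ belongs to this space. Locally away from $y=0$, we have $E_k'\rightharpoonup\nabla v$ in $L^p$, and we may assume that $J_k\rightharpoonup J$ in $L^{p/(p-1)}$.

We now use three test functions. The first is $\varepsilon_k\psi(y,t)$, where $\psi$ is smooth and vanishes for $y$ near $0$ and near $\partial B_1$. It gives $\int J_N\partial_t\psi=0$. No condition is imposed on $\psi$ at $t=0,1$, so $J_N=0$.

The second is $\psi(y)\in C_c^\infty(B_1)$. The region near $y=0$ contributes little, by H\"older's inequality. We find $\dv(m\bar J)=0$ in $B_1$, where $\bar J=\int_0^1J'\,dt$.

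The third is $\psi(y)U_k$, with $0\le\psi\in C^\infty_c(B_1\setminus\{0\})$. It gives
$$
\int m_k\psi\,J_k\cdot E_k\to-\int mv\,\bar J\cdot\nabla\psi=\int m\psi\,\bar J\cdot\nabla v .
$$
For a constant vector $\xi=(\xi',\tau(\xi'))$ we have $\A(\xi)=(\B(\xi'),0)$. Since $J_N=0$, we conclude that
$$
0\le\int m_k\psi\,(J_k-\A(\xi))\cdot(E_k-\xi)\to\int m\psi\,(\bar J-\B(\xi'))\cdot(\nabla v-\xi').
$$
As $\psi$ and $\xi'$ are arbitrary, Minty's argument yields $\bar J=\B(\nabla v)$.

Under the last assumption of the lemma, testing with $U_k-\phi$ extends the energy bound up to $\partial B_1$. The trace then passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\beta<\alpha$, and choose $\lambda<1$ with $\Lambda(\lambda)<\lambda^\beta$. There is $\eta>0$ such that
$$
\osc_{\Nk(\lambda r)}u\le\lambda^\beta\osc_{\Nk(r)}u\qquad\text{whenever }r\le\eta\text{ and }\delta\le\eta r^2 .
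$$
Otherwise Lemma \ref{limit}(i) would give a solution of \eqref{red} contradicting the choice of $\lambda$. Iteration gives \eqref{osc}, since the excluded scales only affect the constant.

Solutions of $\dv\B(\nabla v)=0$ satisfy an interior Lipschitz estimate \cite{To}. The same argument, now with Lemma \ref{limit}(ii), shows that for every $\varepsilon>0$
$$
\osc_{\Cy(z,\rho^2)}u\le C_\varepsilon\rho^{1-\varepsilon}\osc_{\Cy(z,\rho/4)}u,\qquad\rho=\rho(z).
$$
After a dilation by $\rho^{-2}$, the set $\Cy(z,\rho^2)$ has thickness comparable to one and uniformly $C^2$ faces. The gradient estimate for the conormal problem \cite[Theorem 2]{Li} therefore gives, for $x'=z$ and $|z|<r_0/2$,
$$
|\nabla u(x)|\le C\rho^{-2}\osc_{\Cy(z,\rho^2)}u\le C_\varepsilon\rho^{-1-\varepsilon}\osc_{\Nk(\min\{2\rho,r_0\})}u .
$$
Using \eqref{osc} with an exponent $\beta+\varepsilon<\alpha$, we obtain \eqref{grad}.

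Finally, suppose that \eqref{osc} holds for some $\beta$, and let $v$ solve \eqref{red} in $B_1$. Take $r_k\to0$ and $\delta_k=r_k^3$. Solve the problem in the neck of width $r_k$ with values $v(x'/(2r_k))$ on the side. By Lemma \ref{limit} and uniqueness, the rescaled solutions converge to $v(y/2)$. Hence $\Lambda(r/2)\le Cr^\beta$, and so $\beta\le\alpha$.
\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
In view of Propositions \ref{profiles} and \ref{dyn}, it remains to prove \eqref{lower}. We say that a function $f$ on $\Nk(r)$, or on $B_r$, is \emph{$\eta$-close at scale $r$} if
$$
\sup|f-c-W(x'/r)|<\eta\osc_{B_1}W
$$
for some profile $W$ and some constant $c$.

\emph{Step 1: closeness passes to smaller scales.} By the compactness of $\Sigma$ and the interior estimates, we can fix $\eta\le1/8$ and $M$ with the following property. Every solution $v$ of \eqref{red} that is $2\eta$-close at scale $1$ satisfies the assumptions of Lemma \ref{doubling}, and $|\nabla v|\ge c\osc_{B_1}v$ on $\partial B_{1/4}$.

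The blow-ups \eqref{blow} converge to profiles. Hence there is $\lambda<1/2$ such that all these $v$ are $\eta/2$-close at scale $\lambda$. By \eqref{harn} and \eqref{int}, they also satisfy $\osc_{B_\lambda}v\ge c\osc_{B_1}v$.

Lemma \ref{limit}(i) now gives $\varepsilon_0,c_0>0$ such that the following holds. If $r\le\varepsilon_0$, $\delta\le\varepsilon_0r^2$, and a solution $u$ in $\Nk(r)$ is $\eta$-close at scale $r$, then $u$ is $\eta$-close at scale $\lambda r$ and
\begin{equation}\label{step}
\osc_{\Nk(\lambda r)}u\ge c_0\osc_{\Nk(r)}u .
\end{equation}

\emph{Step 2: the datum.} Let $\phi$ be a smooth function that agrees with a profile on $\partial B_1$, and set $\varphi=\phi(x'/r_1)$. By Lemma \ref{limit}, we can fix $r_1\le\varepsilon_0$ such that, for all small $\delta$, the solution $u_\delta$ is $\eta$-close at scale $r_1/2$, with oscillation bounded below there. Let $K=\varepsilon_0^{-1/2}$. By Step 1, closeness and \eqref{step} hold at all the scales $r=\lambda^jr_1/2\ge K\sqrt\delta$.

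\emph{Step 3: the rate.} Consider a sequence of such scales with $r\to0$ and $\delta/r^2\to0$. Rescale $u_\delta$ by $r$, subtract a constant, and normalize its oscillation on $\Nk(r)$ to be one. By \eqref{step} and Lemma \ref{limit}, a subsequence converges to a nonconstant solution of \eqref{red} in $\R^2$. The limit is $2\eta$-close at every scale $\lambda^{-j}$. By Lemmas \ref{index} and \ref{doubling}, it is a profile up to an additive constant.

Let $\beta>\bar\alpha$. By \eqref{two}, there is $j$ such that every profile satisfies
$$
\osc_{B_{\lambda^j}}W>2\lambda^{j\beta}\osc_{B_1}W .
$$
Therefore $\osc_{\Nk(\lambda^jr)}u_\delta\ge\lambda^{j\beta}\osc_{\Nk(r)}u_\delta$ at all our scales for which $r$ and $\delta/r^2$ are small enough. The number of remaining scales is bounded independently of $\delta$, and on them we use \eqref{step}. We obtain
$$
\osc_{\Nk(K\sqrt\delta)}u_\delta\ge c_\beta\,\delta^{\beta/2}.
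$$
Any two points of $\Nk(K\sqrt\delta)$ are joined in this set by a path of length at most $C\sqrt\delta$. This gives \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) By \eqref{Bhall}, equation \eqref{red} is invariant under rotations, so rotations act on $\Sigma$ after normalization. A fixed point of this action would be a radial function, whose gradient has degree one. Hence there is no fixed point, and the action is transitive on the circle $\Sigma$.

The flow $T_t$ commutes with rotations, so it acts as a rotation with constant speed. Thus all profiles are multiples of rotations of a single function
$$
W=r^af(s),\qquad s=\theta-\omega\log r,
$$
where $(r,\theta)$ are polar coordinates. By Proposition \ref{dyn}, $a=\alpha=\bar\alpha$. The number $\omega$ is unique, because $W$ is not radial. The stated rate follows from \eqref{grad}, applied with $r_1$ in place of $r_0$, and from \eqref{lower}.

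To find $(\alpha,\omega)$, we use complex notation and write
\begin{equation}\label{ansatz}
\nabla W=r^{\alpha-1}e^{L(s)+i(\theta-\psi(s))}.
\end{equation}
We set
$$
n=p-1,\qquad\kappa=3+n(\alpha-1),\qquad\mu=\frac1{1-i\omega},\qquad\chi=\psi+\arctan\omega .
$$
For a planar field $X$ one has
$$
\dv X+i\operatorname{curl}X=r^{-1}e^{-i\theta}(r\partial_r-i\partial_\theta)X .
$$
So the conditions $\operatorname{curl}\nabla W=0$ and $\dv(r^2\B(\nabla W))=0$ become
$$
\im\big\{e^{-i\chi}(\alpha\mu-\chi'-iL')\big\}=0,\qquad
\re\big\{(1+ig)e^{-i\chi}(\kappa\mu-\chi'-inL')\big\}=0 .
$$

Let $t=\tan\chi$ and $D(t)=1-(p-2)gt+nt^2$, which is positive by ellipticity. The determinant of this linear system for $(\chi',L')$ is, up to sign, $D(t)\cos^2\chi$, which extends to a positive function of $\chi$. Using $\kappa-n\alpha=4-p$, we find
\begin{equation}\label{ode}
\chi'=\frac{E(t)}{(1+\omega^2)D(t)},\qquad L'=t\chi'+\frac{\alpha(\omega-t)}{1+\omega^2}.
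\end{equation}
Both right-hand sides extend to smooth $\pi$-periodic functions of $\chi$.

The field \eqref{ansatz} is single-valued and has degree zero exactly when
$$
\chi(s+2\pi)=\chi(s)+2\pi,\qquad L(s+2\pi)=L(s).
$$
The equation for $\chi$ is autonomous, so the first condition forces $E>0$. Since $d\chi=dt/(1+t^2)$, the two conditions then read
$$
\frac1\pi\int_\R\frac DE\,\frac{dt}{1+t^2}=\frac1{1+\omega^2},\qquad
\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac DE\,\frac{t\,dt}{1+t^2}=\frac\omega{1+\omega^2}.
$$
These are the real and imaginary parts of \eqref{eqalpha}.

Conversely, take any pair $(\alpha,\omega)$ with $\alpha>0$ and $E>0$ that satisfies \eqref{eqalpha}. Define a field by \eqref{ansatz} and \eqref{ode}. Since $E(g)=\kappa(1+g^2)$, we have $\kappa>0$. The circulation of the field on $\partial B_r$, and the flux of the weighted current through $\partial B_r$, do not depend on $r$. They also scale like $r^\alpha$ and $r^\kappa$, so both vanish. The weighted energy in $B_r$ is a finite multiple of $r^{\alpha+\kappa}$. Hence the field is the gradient of a profile, and the pair is the one found above.

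If $p=4$, then $E=3\alpha(1+t^2)$, and \eqref{eqalpha} becomes
$$
\frac{2-ig}{3\alpha}=\frac1{1-i\omega}.
$$
This gives $\alpha=(4+g^2)/6$.

If $p=2$, then \eqref{red} reads $r^2\Delta v+2r\partial_rv-2g\partial_\theta v=0$. Its bounded nonconstant Fourier modes are $r^{\lambda_k}e^{ik\theta}$ with $k\ne0$ and
$$
\lambda_k=-1+\sqrt{1+k^2+2igk}.
$$
A profile has a nonzero mode, so $\alpha=\re\lambda_k$ for some $k$. On the other hand, $\alpha\le\re\lambda_1$ by \eqref{alpha}. Since $\re\lambda_k$ increases with $|k|$, we get $\alpha=\re\lambda_1$. This proves \eqref{explicit}.

\smallskip
(ii) A linear change of variables does not change $\alpha$. It turns \eqref{red} into
$$
\dv(r^2S\nabla v)=c_1g\,\partial_\theta v,
$$
where the positive definite matrix $S$ and the constant $c_1\ne0$ depend only on $Q$. Let $|v|\le1$ in $B_1$. We test with $\zeta^2v$, where $\zeta$ is a radial cut-off function. The right-hand side drops out, so $\nabla v$ is bounded in $L^2(B_{7/8}\setminus B_{1/8})$ independently of $g$.

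Let $\tilde v$ be $v$ minus its angular mean, and let $V$ be the primitive of $\tilde v$ in $\theta$ with zero mean. Then $V$ is bounded in $H^1$ on the same annulus. Testing with $\zeta V$, for a radial $\zeta\geq0$ supported in the annulus, gives
$$
g\int_{B_{1/2}\setminus B_{1/4}}\tilde v^2\le C .
$$
By the Cauchy--Schwarz inequality, there is a circle of radius between $1/4$ and $1/2$ on which
$$
\max\tilde v^2\le2\int_0^{2\pi}|\tilde v\,\partial_\theta v|\,d\theta\le Cg^{-1/2}.
$$
The maximum principle gives $\Lambda(1/4)\le Cg^{-1/4}$ in the new variables. By \eqref{alpha}, $\alpha\to\infty$ as $g\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} G. Alessandrini, R. Magnanini, \emph{The index of isolated critical points and solutions of elliptic equations in the plane}, Ann. Scuola Norm. Sup. Pisa 19 (1992).
\bibitem{Ar} G. Aronsson, \emph{Construction of singular solutions to the $p$-harmonic equation and its limit equation for $p=\infty$}, Manuscripta Math. 56 (1986).
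\bibitem{ACFJ} K. Astala, A. Clop, D. Faraco, J. J\"a\"askel\"ainen, \emph{Manifolds of quasiconformal mappings and the nonlinear Beltrami equation}, J. Anal. Math. 139 (2019).
\bibitem{AL} M. Avellaneda, F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987).
\bibitem{BASL} I. Babu\v ska, B. Andersson, P. Smith, K. Levin, \emph{Damage analysis of fiber composites I}, Comput. Methods Appl. Mech. Engrg. 172 (1999).
\bibitem{BLY1} E. Bao, Y.Y. Li, B. Yin, \emph{Gradient estimates for the perfect conductivity problem}, Arch. Ration. Mech. Anal. 193 (2009).
\bibitem{BLY2} E. Bao, Y.Y. Li, B. Yin, \emph{Gradient estimates for the perfect and insulated conductivity problems with multiple inclusions}, Comm. Partial Differential Equations 35 (2010).
\bibitem{BN} L. Bers, L. Nirenberg, \emph{On a representation theorem for linear elliptic systems with discontinuous coefficients and its applications}, Convegno Internazionale sulle Equazioni Lineari alle Derivate Parziali (Trieste, 1954), Cremonese, 1955.
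\bibitem{CS} G. Ciraolo, A. Sciammetta, \emph{Stress concentration for closely located inclusions in nonlinear perfect conductivity problems}, J. Differential Equations 266 (2019).
\bibitem{DLY1} H. Dong, Y.Y. Li, Z. Yang, \emph{Optimal gradient estimates of solutions to the insulated conductivity problem in dimension greater than two}, J. Eur. Math. Soc. 27 (2025).
\bibitem{DLY2} H. Dong, Y.Y. Li, Z. Yang, \emph{Gradient estimates for the insulated conductivity problem: the non-umbilical case}, J. Math. Pures Appl. 189 (2024).
\bibitem{DY} H. Dong, Z. Yang, \emph{Recent developments on elliptic equations from composites}, arXiv:2604.03584.
\bibitem{DYZ} H. Dong, Z. Yang, H. Zhu, \emph{The insulated conductivity problem with $p$-Laplacian}, Arch. Ration. Mech. Anal. 247 (2023).
\bibitem{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
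\bibitem{GN} Y. Gorb, A. Novikov, \emph{Blow-up of solutions to a $p$-Laplace equation}, Multiscale Model. Simul. 10 (2012).
\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.
\bibitem{LN} Y.Y. Li, L. Nirenberg, \emph{Estimates for elliptic systems from composite material}, Comm. Pure Appl. Math. 56 (2003).
\bibitem{LV} Y.Y. Li, M. Vogelius, \emph{Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Ration. Mech. Anal. 153 (2000).
\bibitem{LY} Y.Y. Li, Z. Yang, \emph{Gradient estimates of solutions to the insulated conductivity problem in dimension greater than two}, Math. Ann. 385 (2023).
\bibitem{Li} G. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988).
\bibitem{To} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984).
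\bibitem{We} B. Weinkove, \emph{The insulated conductivity problem, effective gradient estimates and the maximum principle}, Math. Ann. 385 (2023).
\bibitem{Yun} K. Yun, \emph{An optimal estimate for electric fields on the shortest line segment between two spherical insulators in three dimensions}, J. Differential Equations 261 (2016).
\end{thebibliography}
\end{document}
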